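\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{MINIMAL FANO THREEFOLDS AND AN IDEAL QUADRILATERAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}

\newcounter{pph}[section]
\renewcommand{\thepph}{\thesection.\arabic{pph}}
\newcommand{\pph}[1]{\par\bigskip\refstepcounter{pph}\textbf{\thepph. #1}\ }
\newcommand{\pf}{\par\medskip\textbf{Proof.}\ }

\begin{document}

\maketitle

\begin{center}
\parbox{340pt}{\small \textbf{Abstract.}
We give a short proof of Golyshev's theorem that Dubrovin's conjecture on
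exceptional collections and vanishing cycles holds for the minimal Fano
threefolds $\PP^3$, $Q$, $V_5$, $V_{22}$. An exceptional collection defines
four half-turns of the upper half-plane. By Serre duality they fold an ideal
quadrilateral into a sphere, on which the regularized quantum differential
equation is solved explicitly. The four cases are treated together. We do
not assume the modularity theorem for Fano threefolds, and we compute no Gram
matrix or monodromy matrix. The argument applies to every full exceptional
collection.}
\end{center}

\bigskip

\section{The conjecture}

\pph{Minimal Fano threefolds.}\label{setup}
A complex Fano threefold $F$ is \emph{minimal} if it has the integral
cohomology groups of $\PP^3$. There are four families: $\PP^3$, the quadric
$Q$, $V_5$ and $V_{22}$. Let $H$ be the ample generator of the Picard group.
Write $-K_F=dH$ and $2N=dH^3$. Then $(d,N)$ is $(4,2)$, $(3,3)$, $(2,5)$,
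$(1,11)$ respectively, so that
\[
d(N+1)=12 .
\]
Beilinson, Kapranov, Orlov and Kuznetsov \cite{Bei,Kap,Or,Ku} constructed
full exceptional collections $\bE=(E_1,\dots,E_4)$ of vector bundles on these
threefolds. We take them in the form used in \cite{Go08}. The slopes
$\mu_j$, defined by $c_1(E_j)=\mu_j\operatorname{rk}(E_j)H$, are respectively
\[
(0,1,2,3),\qquad (0,\tfrac12,1,2),\qquad (0,\tfrac13,\tfrac12,1),\qquad
(0,\tfrac13,\tfrac12,\tfrac23).
\]
We need only two facts about $\bE$. First, the slopes increase. Second, the
classes of the $E_j$ form a basis of $K_0(F)\otimes\QQ$ in which the Euler
form $\chi(A,B)=\sum(-1)^i\dim\operatorname{Ext}^i(A,B)$ satisfies
$\chi(E_j,E_j)=1$ and $\chi(E_k,E_j)=0$ for $k>j$.

\pph{The Coxeter element.}\label{coxeter}
Put $\chi^\bullet(A,B)=\chi(A,B)+\chi(B,A)$, and let
$I_j(A)=A-\chi^\bullet(A,E_j)E_j$ be the reflection in $E_j$. Then
\begin{equation}\label{cox}
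I_1I_2I_3I_4(A)=A\otimes K_F .
\end{equation}
Indeed, fix $j$ and put $B=I_{j+1}\cdots I_4(A)$. The reflections $I_k$ with
$k<j$ do not change $\chi(E_j,\cdot)$, and those with $k>j$ do not change
$\chi(\cdot,E_j)$. Hence
\[
\chi(E_j,I_1I_2I_3I_4A)=\chi(E_j,I_jB)=-\chi(B,E_j)=-\chi(A,E_j).
\]
By Serre duality the last term is $\chi(E_j,A\otimes K_F)$. As $\chi$ is
non-degenerate, \eqref{cox} follows.

\pph{The local system of a collection.}\label{locsys}
Let $\bx=(x_1,\dots,x_4)$ be distinct points of $\CC$. Join them to $\infty$
by disjoint cuts which arrive there in the cyclic order $1,2,3,4$. Let
$\lambda_j$ be the simple loop around $x_j$ which crosses the $j$-th cut once
and misses the others. Sending $\lambda_j$ to $I_j$ defines a local system
$\cL_{\bE,\bx}$ on $\CC\setminus\bx$ with fibre
\[
\overline V=(K_0(F)\otimes\CC)/\operatorname{Ker}\chi^\bullet .
\]
Dubrovin's conjecture \cite{Du} predicts that quantum cohomology produces a
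local system of this form. Its truth does not depend on the cuts. Changing
them by a braid amounts to a mutation of $\bE$, and reversing their cyclic
order amounts to passing to $(E_4^\vee,\dots,E_1^\vee)$.

\section{The regularized quantum $D$--module}

\pph{Quantum multiplication.}
Let $e_j=(-K_F)^j$ be the classical powers, and give a curve of
anticanonical degree $k$ the weight $t^k$. The quantum $D$--module on
$\mathbf{G_m}$ is defined by $t\partial_t(e_0,\dots,e_3)=(e_0,\dots,e_3)M$,
where
\[
M=\begin{pmatrix}
0&\beta t^2&\gamma t^3&\eps t^4\\
1&\alpha t&\kappa t^2&\gamma t^3\\
0&1&\alpha t&\beta t^2\\
0&0&1&0
\end{pmatrix}
\]
is the matrix of quantum multiplication by $-K_F$. Let $\ell$ be the class of
a line, and let $\langle\cdots\rangle_k$ denote genus zero Gromov--Witten
invariants of anticanonical degree $k$. Since $e_2=2Nd\,\ell$ and
$e_3=2Nd^2\,\pt$, the divisor axiom gives
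\begin{gather*}
\alpha=\langle\ell\rangle_1/d,\qquad \beta=4\langle\pt\rangle_2,\qquad
\kappa=4N\langle\ell,\ell\rangle_2,\\
\gamma=6Nd\,\langle\ell,\pt\rangle_3,\qquad
\eps=8Nd^2\langle\pt,\pt\rangle_4 .
\end{gather*}
These five invariants are classical for $\PP^3$, and are tabulated in
\cite[2.2]{BM} for the other three families. We list them in the same order,
together with the number $c=\kappa-2\beta-\alpha^2$.
\[
\begin{array}{c|c|ccccc|c}
F&\text{invariants}&\alpha&\beta&\kappa&\gamma&\eps&c\\ \hline
\PP^3&0,0,0,0,1&0&0&0&0&256&0\\
Q&0,0,0,1,0&0&0&0&54&0&0\\
V_5&0,3,1,0,1&0&12&20&0&160&-4\\
V_{22}&2,6,1,3,10&2&24&44&198&880&-8
\end{array}
\]
To \emph{regularize} the quantum $D$--module, one takes its middle extension
to the affine line and applies the Fourier transform $\partial_t\mapsto x$,
$t\mapsto-\partial$, where $\partial=d/dx$.

\pph{Proposition.}\label{operator}
\emph{The regularized quantum $D$--module is $\cD/\cD L$, where $\cD$ is the
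Weyl algebra and}
\begin{gather*}
L=\partial\bigl(P\partial^2+\tfrac12P'\partial\bigr)+(x^2+c)\partial+x,\\
P=(x^2-\alpha x-\beta)^2-(\kappa x^2+2\gamma x+\eps).
\end{gather*}

\pf
Write $p=\partial_t$ and $w=p-\alpha$. The first three columns of $M$ give
\[
e_1=tp\,e_0,\qquad e_2=tw\,e_1-\beta t^2e_0,\qquad
e_3=tw\,e_2-\kappa t^2e_1-\gamma t^3e_0 .
\]
The last column, divided by $t$, then says that $e_0$ is killed by
\[
\widehat L=ptwtwtp-\beta(ptwt^2+t^2wtp)-\kappa\,pt^3p-\gamma(pt^3+t^3p)
+(\beta^2-\eps)t^3 .
\]
This operator has order four and leading coefficient $t^3$, so
$\cD/\cD\widehat L$ extends the quantum $D$--module. Both $\widehat L$ and
its adjoint send $t^{-n}$ to $n^4t^{-n-1}$ plus higher powers of $t$. They
are therefore injective on $\CC[t,t^{-1}]/\CC[t]$, the simple module
supported at $0$. Thus neither $\cD/\cD\widehat L$ nor its dual has a
non-zero quotient supported at $0$. This property characterizes the middle
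extension.

The Fourier transform of $-\widehat L$ is obtained from the displayed formula
by writing $x$ for $p$ and $\partial$ for $t$. Call it $L_1$. It has order
three and leading coefficient $P$. It is skew-adjoint, because the formula
reads the same backwards and every word contains three letters $\partial$.
The operator $\partial(P\partial^2+\frac12P'\partial)$ is also skew-adjoint
with leading coefficient $P$. The difference is thus skew-adjoint of order at
most two, so it equals $R\partial+\frac12R'$ for a polynomial $R$. Now
$L_1(1)=x$ gives $R'=2x$. The value of $L_1(x)$ at $x=0$ is $-4\beta$, which
gives $R(0)=-4\beta-\frac12P''(0)=c$. \qed

\pph{The statement.}\label{statement}
In the terminology of \cite[2.1]{Go08}, the \emph{exceptional
collection/vanishing cycles conjecture} for $F$ consists of two assertions.
\begin{itemize}
\item[i)] The regularized quantum $D$--module has regular singularities, and
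its finite singular points are simple: the local monodromy at each is a
reflection.
\item[ii)] Its monodromy is isomorphic to $\cL_{\bE,\bx}$ for some full
exceptional collection $\bE$ and some ordering $\bx$ of these points.
\end{itemize}

The proof in \cite{Go08} starts from the theorem of \cite{Go07}, which
identifies the $D$--module with a Picard--Fuchs equation on a cyclic cover of
$X_0(N)/W_N$. For each threefold it then exhibits six elements of
$\Gamma_0(N)$ and four reflection vectors, and compares two Gram matrices. We
go in the opposite direction and build the uniformization from $\bE$. The
loops and their monodromies then come with the construction. What remains to
be checked is a few terms of two $q$--series.

\section{The four threefolds}

\pph{Theorem.}\label{main}
\emph{The exceptional collection/vanishing cycles conjecture holds for
$\PP^3$, $Q$, $V_5$ and $V_{22}$.}

\medskip
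The proof occupies \ref{halfturns}--\ref{end}. We write $\HH$ for the upper
half-plane.

\pph{Reflections as half-turns.}\label{halfturns}
For $A\in K_0(F)$ define
\[
r=\operatorname{rk}A,\qquad aH=c_1(A),\qquad s=r-K_F\cdot\ch_2(A).
\]
The odd components of $\ch(A)^\vee\ch(A')$ cancel on symmetrization. Since
$\chi(\OO)=1$, the Riemann--Roch theorem gives
\[
\chi^\bullet(A,A')=rs'+r's-2Naa' .
\]
In particular $s=\chi^\bullet(\OO,A)-r$ is an integer. Attach to $A$ the
polynomial
\[
Z_A(\tau)=Nr\tau^2-2Na\tau+s .
\]
Its discriminant is $-2N\chi^\bullet(A,A)$. Twisting by $\OO(k)$ replaces
$(a,s)$ by $(a+kr,\ s+2Nka+Nk^2r)$, so $Z_{A(k)}(\tau)=Z_A(\tau-k)$. The
polynomials $Z_{\OO(k)}=N(\tau-k)^2+1$ span the space of polynomials of
degree at most two, on which the discriminant is non-degenerate. Hence $Z$
identifies $\overline V$ with that space.

Now let $(r,a,s)$ belong to $E_j$. Then $rs-Na^2=1$, so $r\ne0$. With
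$z=r\tau-a$ we have $rZ_{E_j}=Nz^2+1$. Let $\tau_j$ be the root of this
polynomial in $\HH$. The half-turn of $\HH$ about $\tau_j$ is
$z\mapsto-1/(Nz)$, that is,
\begin{equation}\label{sigma}
\sigma_j(\tau)=\mu_j-\frac1{Nr^2(\tau-\mu_j)}=\frac{Na\tau-s}{N(r\tau-a)},
\qquad \sigma_j'(\tau)=\frac1{Nz^2}.
\end{equation}
M\"obius transformations act on our polynomials on the right, by
$Z|\sigma=(Z\circ\sigma)/\sigma'$. The half-turn $\sigma_j$ exchanges $1$
with $Nz^2$ and negates $z$. So it fixes $Z_{E_j}$ and negates its orthogonal
complement, which is spanned by $z$ and $Nz^2-1$. In other words,
\begin{equation}\label{refl}
Z_{I_jA}=-Z_A|\sigma_j .
\end{equation}
By \eqref{cox} and \eqref{refl},
$Z_A|(\sigma_4\sigma_3\sigma_2\sigma_1)=Z_{A(-d)}$ for every $A$. Therefore
\begin{equation}\label{prod}
\sigma_4\sigma_3\sigma_2\sigma_1(\tau)=\tau+d .
\end{equation}

\pph{The quadrilateral.}\label{quad}
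We have $\sigma_j(\infty)=\mu_j$, so \eqref{prod} shows that
$\sigma_2(\mu_1)=\sigma_3(\mu_4)$. Call this point $\nu$. Since
$\mu_1<\mu_2$ and $\mu_3<\mu_4$, formula \eqref{sigma} gives
\[
\mu_1<\mu_2<\nu<\mu_3<\mu_4 .
\]
Let $\Omega$ be the ideal quadrilateral with consecutive vertices
$\infty,\mu_1,\nu,\mu_4$. The half-turn $\sigma_j$ exchanges the ends of its
$j$-th side. Hence $\tau_j$ lies on that side, and $\sigma_j$ folds the side
in two.

We use the following case of Poincar\'e's polygon theorem \cite{Ma}. If
$\sigma_1,\dots,\sigma_n$ are half-turns about points on the consecutive
sides of an ideal polygon, and $\sigma_n\cdots\sigma_1$ is parabolic, then
they generate a discrete group with this polygon as a fundamental domain. The
quotient is the polygon with its sides folded. It has one cusp, whose
stabilizer is generated by $\sigma_n\cdots\sigma_1$.

Thus, for $\Gamma=\langle\sigma_1,\dots,\sigma_4\rangle$, the quotient
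$\HH/\Gamma$ is a sphere with one puncture. By \eqref{prod}, a local
coordinate at the puncture is
\[
q=e^{2\pi i\tau/d}.
\]
In particular, a $\Gamma$--invariant holomorphic function on $\HH$ which is
$O(q)$ vanishes identically.

\pph{A coordinate on the quotient.}\label{coord}
Let $\eta$ be Dedekind's function. Then $\Delta=\eta^{24}$ has weight $12$
for $SL_2(\ZZ)$ and has no zeros in $\HH$. Since $d(N+1)=12$,
\[
f:=\eta(\tau)^2\eta(N\tau)^2=q\prod_{n\ge1}(1-q^{dn})^2(1-q^{dNn})^2 .
\]
By \eqref{sigma}, $\sigma_j\tau$ is the image of $N\tau$ under
$\left(\begin{smallmatrix}a&-s\\ r&-Na\end{smallmatrix}\right)$, and
$N\sigma_j\tau$ is the image of $\tau$ under
$\left(\begin{smallmatrix}Na&-s\\ r&-a\end{smallmatrix}\right)$. Both
matrices lie in $SL_2(\ZZ)$, so
\begin{equation}\label{Delta}
\Delta(\sigma_j\tau)=(Nz)^{12}\Delta(N\tau),\qquad
\Delta(N\sigma_j\tau)=z^{12}\Delta(\tau).
\end{equation}
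Multiplying these, we see that $f(\sigma_j\tau)\sigma_j'(\tau)/f(\tau)$ has
twelfth power $1$. It is therefore constant, and its value at $\tau_j$ is
$-1$. Together with \eqref{refl}, this gives
\begin{equation}\label{key}
\sigma_j^*(f\,d\tau)=-f\,d\tau,\qquad (fZ_A)\circ\sigma_j=fZ_{I_jA}.
\end{equation}

Put $\theta=q\,d/dq$ and $\delta=f^{-1}\theta$. By \eqref{key}, each
$\sigma_j$ changes the sign of the vector field $\delta$. By \eqref{Delta},
it also changes the sign of $d\log(\Delta(N\tau)/\Delta(\tau))$. Hence the
holomorphic function
\[
x=\frac1{d(N-1)}\,\delta\Bigl(\log\frac{\Delta(N\tau)}{\Delta(\tau)}\Bigr)-b
\]
is $\Gamma$--invariant. Here we take $b=12/5$ for $V_{22}$ and $b=0$
otherwise. Explicitly,
\begin{equation}\label{eis}
(x+b)f=1+\frac{24}{N-1}\sum_{m,n\ge1}m\,(q^{dmn}-Nq^{dNmn}).
\end{equation}
So $x=q^{-1}+O(1)$ has a single simple pole on the sphere, and
$x\colon\HH/\Gamma\to\CC$ is an isomorphism. The four points
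$x_j=x(\tau_j)$ are distinct.

\pph{Proposition.}\label{solutions}
\emph{Regarded as multivalued functions of $x$, the $fZ_A$ with
$A\in\overline V$ are exactly the solutions of $L$. The roots of $P$ are
$x_1,\dots,x_4$.}

\pf
Put $g=\theta(f)/f$ and $h=g/f$. The functions $fZ_A$ form the kernel of the
operator
\[
\Lambda=f^{-2}\theta^3f^{-1}=(\delta+h)\,\delta\,(\delta-h)
=\delta^3+\rho\,\delta+\tfrac12\delta(\rho),
\]
where
\[
\rho=-h^2-2\delta(h)=\bigl(g^2-2\theta(g)\bigr)/f^2 .
\]
By \eqref{key}, $\sigma_j$ preserves this kernel and negates $\delta$. A
monic operator is determined by its kernel, so $\sigma_j^*\Lambda=-\Lambda$,
and $\rho$ is $\Gamma$--invariant. So is $y^2$, where $y=-\delta(x)$. We
claim that
\begin{equation}\label{two}
y^2=P(x),\qquad \rho=x^2+c .
\end{equation}
All four functions are invariant and holomorphic on $\HH$. By \ref{quad}, it
suffices to check both identities up to $O(q)$.

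Write $u=x^2-\alpha x-\beta$. The table below is modulo $q^5$. Its first two
rows come from the product for $f$ and from \eqref{eis}; the terms involving
$q^{dN}$ play no role, as $dN\ge8$. Each later row follows from those above
it.
\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|l|l|l|l}
&\PP^3&Q&V_5&V_{22}\\ \hline
q/f&1+2q^4&1+2q^3&1+2q^2+5q^4&1+2q+5q^2+10q^3+20q^4\\
xf&1+24q^4&1+12q^3&1+6q^2+18q^4&1+12q^2+12q^3+12q^4\\
qx&1+26q^4&1+14q^3&1+8q^2+35q^4&1+2q+17q^2+46q^3+116q^4\\
q^2y&1-76q^4&1-26q^3&1-6q^2-116q^4&1+2q-12q^2-116q^3-597q^4\\
q^2u&1+52q^4&1+28q^3&1+4q^2+134q^4&1+2q+10q^2+126q^3+613q^4
\end{array}
\]
Up to $O(q)$, the product $(u-y)(u+y)$ is therefore respectively
\[
256,\qquad 108q^{-1},\qquad 20q^{-2}+480,\qquad 44q^{-2}+572q^{-1}+3344 .
\]
To the same precision these are $256$, $108x$, $20x^2+160$ and
$44x^2+396x+880$. In each case this is $\kappa x^2+2\gamma x+\eps$, which
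proves the first identity.

Modulo $q^3$, the series $g$ is $1$, $1$, $1-4q^2$, $1-2q-6q^2$
respectively. So $f^2\rho=g^2-2\theta(g)$ is $1$, $1$, $1+8q^2$, $1+16q^2$.
This agrees with $(xf)^2+cf^2$ for $c=0,0,-4,-8$, which proves the second
identity.

Now $\delta=-y\,\partial$, and \eqref{two} gives
$\delta^2=P\partial^2+\frac12P'\partial$ and $\Lambda=-yL$. Finally, $y$
vanishes at $\tau_j$, because $x$ is invariant under the half-turn about that
point. So the four points $x_j$ are the roots of the quartic $P$. \qed

\pph{End of the proof.}\label{end}
The roots of $P$ are simple, and the coefficient of $\partial^k$ in $L$ has
degree $k+1$. By Fuchs' criterion, $L$ is regular singular at each $x_j$ and
at $\infty$.

The function $x$ folds the $j$-th side of $\Omega$ onto an arc from $x_j$ to
$\infty$, and it maps the interior of $\Omega$ conformally onto the
complement of the four arcs. These arcs are disjoint and reach $\infty$ in
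the cyclic order of the sides. Take them as the cuts of \ref{locsys}, with
base point $x(\tau_0)$ for some $\tau_0$ inside $\Omega$. The lift of
$\lambda_j$ from $\tau_0$ crosses the $j$-th side into $\sigma_j\Omega$ and
ends at $\sigma_j\tau_0$. By \eqref{key}, continuation along $\lambda_j$
turns the solution $fZ_A$ into $fZ_{I_jA}$.

Thus $A\mapsto fZ_A$ is an isomorphism from $\cL_{\bE,\bx}$ to the local
system of solutions of $L$. This local system is orthogonal, hence self-dual,
so it is also that of the horizontal sections of $\cD/\cD L$. The local
monodromy at $x_j$ is the reflection $I_j$. Both parts of \ref{statement} are
proved. \qed

\section{Other collections}

The theorem is now established. The same formulas show that the choice of
collection in \ref{setup} was immaterial.

\pph{Proposition.}\label{all}
\emph{Assertion \textup{ii)} of \ref{statement} holds for every full
exceptional collection on a minimal Fano threefold, with suitable cuts.}

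\pf
The only special property of $\bE$ that we used is the pair of inequalities
$\mu_1<\mu_2$, $\mu_3<\mu_4$ in \ref{quad}. We deduce them from \eqref{prod}
and \eqref{key}, which do not depend on them. Let $\varphi$ be a continuous
argument of $f$ on $\HH$, and take arguments of points of $\HH$ in $(0,\pi)$.
Then
\[
\varphi(\tau+d)-\varphi(\tau)=2\pi,\qquad
\varphi(\sigma_j\tau)-\varphi(\tau)=2\arg(\tau-\mu_j)-\pi .
\]
Indeed, the first formula follows from the product for $f$. The second holds
up to a constant by \eqref{key}, and both of its sides vanish at $\tau_j$.

Put $\zeta_0=\mu_1+iT$ and $\zeta_j=\sigma_j\zeta_{j-1}$, so that
$\zeta_4=\zeta_0+d$. Let
\[
\psi_j=\arg(\zeta_{j-1}-\mu_j)=\pi-\arg(\zeta_j-\mu_j).
\]
Summing the increments of $\varphi$ gives $\psi_1+\dots+\psi_4=3\pi$. As
$T\to\infty$, both $\psi_1$ and $\psi_4$ tend to $\pi/2$, so $\psi_2$ and
$\psi_3$ tend to $\pi$. Now $\zeta_1$ approaches $\mu_1$ vertically while
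$\arg(\zeta_1-\mu_2)\to\pi$, which forces $\mu_1<\mu_2$. Likewise $\zeta_3$
approaches $\mu_4$ in a direction tending to the vertical while
$\arg(\zeta_3-\mu_3)\to0$, which forces $\mu_3<\mu_4$. \qed

\pph{Remarks and credits.}
Theorem \ref{main} is due to Golyshev \cite{Go08}. The cases of $\PP^3$ and
$Q$ were known earlier; see \cite{Gu} for projective spaces. The
Gromov--Witten invariants quoted from \cite{BM} are attributed there to
Bondal, Kuznetsov and Orlov; for $V_5$ see also Beauville \cite{Bea}.
Identity \eqref{cox} is classical and is recalled in \cite{Go08}. Proposition
\ref{all} can also be obtained from the theorem and Nogin's transitivity
result \cite{No}.

The operator $L$ is a D3 operator in the sense of \cite{Go07,GS}. The eta
product $f$, the Eisenstein series \eqref{eis}, and the idea of recognizing
$L$ by $q$--expansions come from \cite{Go07}; see also \cite{GZ}. Proposition
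\ref{solutions} reproves the part of that work which is needed here, using
the classical construction of the differential equation of a modular form
\cite[5.4]{Za}.

The triple $(r,a,s)$ is the Mukai vector of the restriction of $A$ to an
anticanonical K3 surface. The dictionary between such vectors and the
geometry of $\HH$ is that of Dolgachev \cite{Do} and Kawatani \cite{Kaw}.
Nordskova and Van den Bergh \cite{NV} apply it, with fundamental domains and
a categorical form of \eqref{cox}, to mutations on the same four threefolds.
Loginov and Orlov \cite{LO}, building on Fan and Whang \cite{FW}, classify
Euler matrices of this type by means of Fuchsian groups, and half-turns occur
in their work as well. What the present note adds is the direct passage from
the collection to the quantum equation, through the quadrilateral $\Omega$
and formula \eqref{key}.

\end{document}
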